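# A short proof of the strong endpoint theorem for bilinear averages over curved hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cen proved that, for $d\ge2$, bilinear averages over a closed hypersurface in $\mathbb R^{2d}$ with nonvanishing Gaussian curvature map $L^1\times L^1$ to $L^{1/2}$, and that this can fail on a curved patch. We give short, complete proofs of both statements. The estimate follows from one global change of variables, which generalizes Archimedes' map from the sphere to the cylinder, and one application of the Cauchy–Schwarz inequality. The counterexample is a direct computation with a regularization of $|x|^{-d}$.

## 1. Introduction

Let $S\subset\mathbb R^d_y\times\mathbb R^d_z$ be a smooth hypersurface with area measure $dA$, and let $d\sigma=a\,dA$. Define
$$
\mathcal A(f,g)(x)=\int_S f(x-y)\,g(x-z)\,d\sigma(y,z),
\qquad
\|F\|_{1/2}=\Big(\int_{\mathbb R^d}|F|^{1/2}\Big)^2 .
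$$

**Theorem.** *Let $d\ge2$.*

**(a)** *Let $S\subset\mathbb R^{2d}$ be a compact smooth embedded hypersurface without boundary whose Gaussian curvature never vanishes. Let $a$ be bounded and measurable, possibly signed. Then for all $f,g\in L^1(\mathbb R^d)$,*
$$
\|\mathcal A(f,g)\|_{1/2}\le C_d\,m\,R^d\kappa^{1-d}\,\|a\|_\infty\,\|f\|_1\|g\|_1 .
$$
*Here $m$ is the number of components of $S$, $R=\max_{p\in S}|p|$, and $\kappa>0$ is the least absolute value of a principal curvature of $S$.*

**(b)** *There are a compact smooth embedded hypersurface $S\subset\mathbb R^{2d}$ with smooth boundary and nowhere vanishing Gaussian curvature, a smooth density $\sigma\ge0$ supported in its interior, and nonnegative $f_n\in C_c^\infty(\mathbb R^d)$, $n\ge2$, such that*
$$
\|f_n\|_1=1,\qquad \|\mathcal A(f_n,f_n)\|_{1/2}\ge c\log n
$$
*for some $c>0$.*

This contains both parts of Cen's main theorem [2, Theorem 1.1].

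### Previous work

Iosevich, Palsson and Sovine [6] proved the $L^1\times L^1\to L^{1/2}$ estimate for the sphere. Adapting a decomposition into cubes of Grafakos and Kalton [4], they showed that it suffices for the image of $\sigma$ under $(y,z)\mapsto y-z$ to have bounded density. Borges [1, Question 7.2] asked whether the estimate holds on every closed hypersurface with nonvanishing Gaussian curvature. Wei [8] showed that it fails for the circle, where $d=1$. Cen [2] answered the question positively for $d\ge2$ and found a counterexample on a patch. To our knowledge, [2] is the only previous proof of these two results.

For (a), Cen uses a partition of unity and treats regular and critical points of $y-z$ separately. Near a critical point, two fiber variables are selected and a Morse normal form with parameters is constructed. The density is computed in that chart, and the cube decomposition finishes the proof.

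For (b), Cen first builds a singular one-dimensional example and smooths it. It is then lifted to $\mathbb R^d$ using approximate identities, two successive limits and a diagonal argument.

### What is new

The contribution of this note is a simpler proof, with three changes.

1. **The density bound comes from one explicit map** from $S$ to $\mathbb S^{d-1}\times\mathbb R^d$, defined off a null set. The map is injective and its Jacobian is at least $\kappa^{d-1}$. No partition of unity, normal form or analysis near critical points is needed.
2. **One weighted Cauchy–Schwarz inequality** replaces the cube decomposition.
3. **The counterexample is checked directly in $\mathbb R^d$** on smooth functions. There is no one-dimensional lemma and no limiting procedure.

The argument also gives the sharp constant in the density bound, the explicit dependence on $S$ in (a), and the rate in (b).

Beyond calculus and integration theory, we use two textbook facts:

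- A connected compact embedded hypersurface without boundary bounds a bounded domain, and so has an outer unit normal.
- A local diffeomorphism from a connected compact manifold without boundary to $\mathbb S^n$, $n\ge2$, is a diffeomorphism, because it is a covering of a simply connected space.

## 2. Archimedes' map

**Lemma.** *Let $d\ge2$. Let $S\subset\mathbb R^d_u\times\mathbb R^d_v$ be a connected compact smooth embedded hypersurface without boundary, all of whose principal curvatures have absolute value at least $\kappa>0$. Then for every Borel function $h\ge0$ on $\mathbb R^d$,*
$$
\int_S h(v)\,dA\le |\mathbb S^{d-1}|\,\kappa^{1-d}\int_{\mathbb R^d}h .
$$

*Proof.* Let $N=(N_u,N_v):S\to\mathbb S^{2d-1}$ be the outer unit normal, and let $\mathrm{II}(X,Y)=dN(X)\cdot Y$ be the second fundamental form.

*Convexity.* We recall Hadamard's argument [5]. Since $dN$ is invertible, $N$ is a local diffeomorphism, hence a diffeomorphism. For a unit vector $\xi$, the outer normal equals $\xi$ at every point where $q\mapsto\xi\cdot q$ attains its maximum on $S$. So $p$ is the only maximum point of $q\mapsto N(p)\cdot q$, that is,
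$$
N(p)\cdot(p-q)>0\qquad(p,q\in S,\ p\ne q). \tag{1}
$$
The second derivative test at this maximum gives $\mathrm{II}\ge0$. Therefore $\mathrm{II}(X,X)\ge\kappa|X|^2$.

*The map.* The set $Z=\{N_u=0\}$ has area zero, because $N$ is a diffeomorphism. Define
$$
\Psi=(\omega,v):S\setminus Z\to\mathbb S^{d-1}\times\mathbb R^d,
\qquad \omega=\frac{N_u}{|N_u|}.
$$
This map is injective. Indeed, suppose that $p\ne q$ have the same image $(\omega,v)$. Then $p-q=(e,0)$ for some $e\in\mathbb R^d$, and (1) gives $\omega\cdot e>0$. Exchanging $p$ and $q$ gives $\omega\cdot e<0$, a contradiction.

*Its Jacobian.* Fix $p\in S\setminus Z$ and split $T_pS=N^\perp$ orthogonally as $E\oplus H$, where
$$
E=\omega^\perp\times\{0\},\qquad H=N^\perp\cap(\mathbb R\omega\times\mathbb R^d).
$$
Since $dv=0$ on $E$, the differential $d\Psi:E\oplus H\to\omega^\perp\oplus\mathbb R^d$ is block triangular. We compute its two diagonal blocks.

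- The vector $d\omega(X)$ is $|N_u|^{-1}$ times the orthogonal projection of $dN_u(X)$ onto $\omega^\perp$. In an orthonormal basis $X_1,\dots,X_{d-1}$ of $E\cong\omega^\perp$, the block $d\omega|_E$ thus has matrix $|N_u|^{-1}\mathrm{II}(X_i,X_j)$. Its determinant is at least $(\kappa/|N_u|)^{d-1}$.
- The block $dv|_H$ is the orthogonal projection between two hyperplanes of $\mathbb R\omega\times\mathbb R^d$, with unit normals $N$ and $(\omega,0)$. It multiplies volume by $N\cdot(\omega,0)=|N_u|$.

Since $|N_u|\le1$ and $d\ge2$, it follows that
$$
|\det d\Psi|\ge\kappa^{d-1}|N_u|^{2-d}\ge\kappa^{d-1}.
$$
The change of variables formula now gives
$$
\kappa^{d-1}\int_S h(v)\,dA
\le\int_{S\setminus Z}h(v)\,|\det d\Psi|\,dA
\le\int_{\mathbb S^{d-1}}\int_{\mathbb R^d}h(v)\,dv\,d\omega. \qquad\square
$$

## 3. Proof of (a)

Taking absolute values, we may assume $a,f,g\ge0$. We may also assume $g>0$: replace $g$ by $g+\delta e^{-|x|^2}$ and let $\delta\to0$ on the right side of the final inequality. We use Borel representatives. By Tonelli's theorem, their choice affects $\mathcal A(f,g)$ only on a null set.

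Apply the Lemma to each component of $S$, in the orthogonal coordinates $u=(y+z)/\sqrt2$, $v=(y-z)/\sqrt2$. For all Borel $h\ge0$ this gives
$$
\int_S h(y-z)\,d\sigma\le K\int_{\mathbb R^d}h,
\qquad K=2^{-d/2}\,|\mathbb S^{d-1}|\,m\,\kappa^{1-d}\|a\|_\infty. \tag{2}
$$

Put $G_r(x)=\int_{|t|\le r}g(x+t)\,dt$, which is positive and finite. On $S$ we have $|y|\le R$ and $|y-z|\le2R$. Hence, for every $w\in\mathbb R^d$,
$$
G_{3R}(w+y)\ge G_{2R}(w)\ \text{ on }S,
\qquad
\int_S g(w+y-z)\,d\sigma\le K\,G_{2R}(w).
$$
The second inequality is (2) with $h(t)=g(w+t)\mathbf 1_{\{|t|\le2R\}}$. Tonelli's theorem and the substitution $x=w+y$ yield
$$
\int\frac{\mathcal A(f,g)(x)}{G_{3R}(x)}\,dx
=\int f(w)\int_S\frac{g(w+y-z)}{G_{3R}(w+y)}\,d\sigma\,dw
\le K\|f\|_1 .
$$
By the Cauchy–Schwarz inequality,
$$
\|\mathcal A(f,g)\|_{1/2}
\le\int\frac{\mathcal A(f,g)}{G_{3R}}\cdot\int G_{3R}
\le K\,|B(0,3R)|\,\|f\|_1\|g\|_1 .
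$$
In particular, the integral defining $\mathcal A(f,g)$ converges absolutely almost everywhere. $\square$

## 4. Proof of (b)

Write $x=(x_1,x')\in\mathbb R\times\mathbb R^{d-1}$, and similarly for $y$ and $z$. Let $S$ be the graph
$$
z_1=y_1-y_1^2-y'\cdot(y'-z')
$$
over the closed ball $|(y,z')|\le5$ in $\mathbb R^{2d-1}$. The Hessian of the right side consists of the block $(-2)$ and $d-1$ blocks $\left(\begin{smallmatrix}-2&1\\1&0\end{smallmatrix}\right)$, one for each pair $(y_j,z_j)$ with $j\ge2$. It is invertible, so the Gaussian curvature never vanishes.

Let $d\sigma=\rho(y,z')\,dy\,dz'$, where $\rho\ge0$ is smooth, has compact support in the open ball of radius $5$, and equals $1$ on the ball of radius $4$.

Fix a nonnegative $\chi\in C_c^\infty(\mathbb R^d)$ with $\chi(t)=1$ for $|t|\le10$. For $n\ge2$ put
$$
F_n(t)=\chi(t)\,\big(n^{-2}+|t|^2\big)^{-d/2}.
$$
All implied constants below depend only on $d$ and $\chi$. Polar coordinates give $\|F_n\|_1\lesssim\log n$. For $1/n\le r\le1$ we also have
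$$
\int_{|t|\le r}F_n\gtrsim\int_{1/n}^r\frac{ds}{s}=\log(nr),
\qquad
F_n(t)\gtrsim r^{-d}\ \text{ for }|t|\le10r. \tag{3}
$$

Fix $x$ with $n^{-1/2}\le x_1\le1$ and $|x'|\le1$, and set $r=x_1^2$. In the integral defining $\mathcal A(F_n,F_n)(x)$, keep only the region
$$
|x-y|\le r,\qquad |x'-z'|\le r .
$$
There $|y_1|\le2x_1\le2$ and $|y'|,|z'|\le2$, so $\rho=1$. Moreover,
$$
|x_1-z_1|\le|x_1-y_1|+y_1^2+|y'|\,|y'-z'|\le r+4r+4r,
$$
so $|x-z|\le10r$. The variable $z'$ ranges over a ball of volume comparable to $r^{d-1}$. Thus (3) gives
$$
\mathcal A(F_n,F_n)(x)\gtrsim r^{-d}\cdot r^{d-1}\cdot\log(nr)=\frac{\log(nx_1^2)}{x_1^2}.
$$
Taking square roots and integrating over these $x$, we obtain
$$
\|\mathcal A(F_n,F_n)\|_{1/2}
\gtrsim\Big(\int_{n^{-1/2}}^1\sqrt{\log(nx_1^2)}\;\frac{dx_1}{x_1}\Big)^2
=\frac{(\log n)^3}{9}.
$$
Since $\|F_n\|_1^2\lesssim(\log n)^2$, the functions $f_n=F_n/\|F_n\|_1$ have the required properties. $\square$

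## 5. Remarks and attribution

**Sharpness of the Lemma.** On the unit sphere, $\Psi(u,v)=(u/|u|,v)$ and $|\det d\Psi|=|u|^{2-d}$. The projected density is therefore $|\mathbb S^{d-1}|(1-|v|^2)^{(d-2)/2}$ for $|v|<1$. So the constant in the Lemma is optimal for every $d\ge2$. When $d=2$, this map preserves area, just as Archimedes' map from the sphere in $\mathbb R^3$ to its circumscribed cylinder does. See [3] for this property of spheres.

**Sources of the ideas.** The ingredients of the Lemma are classical. On each slice $v=\text{const}$, the map $\omega$ is the Gauss map of the slice, and the first block of the Jacobian is Meusnier's formula for its curvature. Deducing an $L^{1/2}$ bound from a weighted $L^1$ bound is the elementary direction of Maurey factorization [7]. The fact that (2) suffices for (a) is due to [4, 6]. The patch in Section 4 is a linear image of Cen's quadric, chosen to be a graph in the original coordinates. The logarithmic divergence at scale $x_1^2$ near a quadratic fold is the mechanism used by Wei [8] and Cen [2].

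**Scope.** Cen's local method also treats certain hypersurfaces with vanishing principal curvatures [2, Corollary 1.3]. That result is separate from the main theorem, and we do not reprove it.
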